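# Minimal Violation in Counterfactual Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The counterfactual communication protocol of Aharonov and Vaidman violates counterfactuality once its discarded events are counted [D. R. M. Arvidsson-Shukur and C. H. W. Barnes, arXiv:1904.01036]. We find the smallest violation that any protocol can have. We count only particles that travel from the transmitter to the receiver, and allow arbitrary rounds, particle numbers, memories and entanglement. For every finite-dimensional channel, the minimal expected number of such particles equals the minimal negativity of a virtual broadcast, which is a semidefinite program. The minimum is $(\sqrt2-1)/2$ for a bit, $(\sqrt K-1)/(\sqrt K+1)$ for $K\ge3$ messages, and $(d-1)/(d+1)$ for a $d$-dimensional quantum state. We also obtain the exact trade-off with errors and post-selection. Post-selection never lowers the violation per accepted message, whereas interference brings it strictly below the classical limit.

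## I. Introduction

Counterfactual communication (CFC) aims to deliver a message from Bob to Alice without Bob sending her any particles. Under the type-I definition, no particle may cross the channel between them [1]. Under the weaker type-II definition, particles may travel from Alice to Bob, but not back [2–4]. Counterfactual transfer of qubits has also been proposed [5].

Aharonov and Vaidman (AV) modified the protocol of Ref. [1] so that its successful runs leave no first-order weak trace in the channel [6]. Arvidsson-Shukur and Barnes then evaluated the Fisher-information violation strength of the AV protocol with all runs included [7]. For $N$ outer and $M\gg N$ inner beam-splitters, the $0$-bit process gives about $\pi^2M/8N$, far above the value $1$ of one full crossing. That calculation concerns one family of interferometers. Later work defended post-selection as a necessary part of CFC [8], and sharpened the post-selected protocols [9].

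The closest general result is due to Griffiths [10]. He used Gram matrices to bound a "Cost", the sum of the squared amplitudes sent through the channel. His argument treats one particle, and his bound involves the traffic in both directions. It therefore leaves open how little can travel from Bob to Alice when Alice may send freely. That question has been answered for the classical Poisson channel with feedback, where $K$ messages require $(K-1)/K$ photons on average [11]. Entanglement is also known to help a single energy-restricted quantum transmission [12].

In this paper we answer the question for arbitrary interactive quantum protocols and arbitrary finite-dimensional tasks. We first define the flux from Bob to Alice and find its classical limit. We then give a one-bit protocol that beats this limit. Next, we prove an exact formula for the minimal flux. Finally, we evaluate the formula with errors and post-selection. In the error-free case the results are:

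| Bob sends | Classical minimum | Quantum minimum |
|---|---|---|
| One bit | $1/2$ | $(\sqrt2-1)/2\approx0.207$ |
| One of $K\ge3$ messages | $(K-1)/K$ | $(\sqrt K-1)/(\sqrt K+1)$ |
| A $d$-dimensional state | — | $(d-1)/(d+1)$ |

Two ideas are borrowed. Our optimal protocols adapt the catalyst construction that Belovs and Yolcu devised for query algorithms [13]. Our formula is expressed through virtual broadcasting [14, 15], which was introduced for a different purpose.

## II. Flux measure of counterfactuality

Bob receives an input system $S$, and Alice must produce an output system $A$. Both systems are finite-dimensional. Alice and Bob may start with any shared state that is independent of the input, and their laboratories may have any separable Hilbert spaces.

A protocol has finitely many rounds. In each round, Alice applies any quantum operation and sends any system to Bob. Bob then applies any quantum operation and returns a system with Hilbert space
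$$
M=\mathbb C|\mathrm{vac}\rangle\oplus M_1 .
$$
Here $M_1$ contains all states with at least one particle. Every signal from Bob, classical or quantum, must use these systems. Noise and loss can be included in the two parties' operations.

Let $p_t$ be the probability that the system returned in round $t$ lies in $M_1$. This is computed from the state at that time, without performing a measurement. We define the *flux* as
$$
\Phi=\sum_t p_t . \tag{1}
$$
It is at most the expected number of particles that Bob sends, and equals that number in single-particle protocols. For a classical message $x$ we write $\Phi_x$, and $\Phi$ denotes the average over equiprobable messages.

The flux is a lower bound on the violation strength $\mathcal D_{vio}$ of Refs. [3, 7]. There, horizontally polarised photons are tagged by a weak rotation $\theta$ whenever they enter Bob's laboratory. Consider one tagging at a time, traversed by $\bar n$ photons on average. To leading order, it produces a vertically polarised photon with probability $\bar n\theta^2$. As $\theta\to0$, this outcome contributes
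$$
\frac{(2\bar n\theta)^2}{\bar n\theta^2}=4\bar n
$$
to the Fisher information, while the reference value is $4$. In those protocols Bob has no source, so no more photons leave his laboratory than enter it. Summing over the taggings and over all repetitions used for one bit gives $\mathcal D_{vio}\ge\Phi$.

We describe post-selection by giving Alice an extra outcome $\perp$, meaning "discard". She accepts with average probability $s$. Conditioned on acceptance, she is correct with probability $P\ge1/K$. The flux per accepted message is $\Phi/s$.

All minima below are infima. We allow sequences of protocols whose performance converges to the stated target.

## III. A classical benchmark

Suppose the particles are classical. Compare a run of the protocol with a run that uses the same random choices, but in which the return path is blocked. The two runs agree unless Bob sends a particle, which happens with probability at most $\Phi$.

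Give Alice the score $1-1/K$ for a correct answer, $-1/K$ for a wrong answer, and $0$ for $\perp$. Her mean score is $s(P-1/K)$ in the real run. It is $0$ in the blocked run, where her outcome is independent of the message. The scores lie in an interval of length $1$, so
$$
\Phi\ge s\,(P-1/K). \tag{2}
$$

For $s=P=1$, equality holds if Bob stays silent for one message and sends one labelled particle for each of the others. This reproduces the value of Ref. [11]. Mixing that protocol with guessing and discarding gives equality for all $s$ and $P$.

## IV. Reduced problem: a protocol for one bit

Interference can beat Eq. (2). Let two paths, $y=0,1$, connect the laboratories, and set $r=(\sqrt2-1)^2$. Alice holds one photon in an equal superposition of $T$ storage modes.

- To send $x$, Bob ends path $x$ with a mirror of amplitude reflectivity $-r$, which absorbs whatever it does not reflect. He ends the other path with a perfect mirror.
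- In each round, Alice releases one storage mode, with amplitude $a=T^{-1/2}$. She combines it with the returning amplitudes $v_\pm=(v_0\pm v_1)/\sqrt2$ and sends out the amplitudes $w_\pm=(w_0\pm w_1)/\sqrt2$, where
$$
w_-=-v_-,\qquad w_+=\sqrt{1-r^2}\,a+rv_+ . \tag{3}
$$
The other output of her beam-splitter, $\sqrt{1-r^2}\,v_+-ra$, counts as a failure.
- Whenever the photon leaves, Alice coherently copies its path into a blank memory. She undoes the copy if the photon returns. At the end she reads the memory.

Only path $x$ absorbs, so a non-blank memory always shows the right bit.

Take $x=0$; the other case is symmetric. In the steady state, $v_0=-rw_0$ and $v_1=w_1$. The first part of Eq. (3) gives $w_1=(\sqrt2-1)w_0$, and hence $w_+=w_0$ and $v_+=rw_0$. The second part gives $w_0=a/\sqrt{1-r^2}$. The failure amplitude therefore vanishes, and the flux per round is
$$
v_0^2+v_1^2=\frac{r^2+r}{1-r^2}\,a^2=\frac{\sqrt2-1}{2T}. \tag{4}
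$$

A deviation from the steady state keeps its norm at Alice's end only if it is antisymmetric. It keeps its norm at Bob's end only if it lies in the perfectly reflecting path. No nonzero vector does both, so transients decay geometrically. The probability of ending with a blank memory is thus $O(1/T)$, and
$$
\Phi_0=\Phi_1=\frac{\sqrt2-1}{2}+O(1/T).
$$
This is less than half of the classical minimum. We show below that no protocol does better.

## V. Full problem: arbitrary protocols

Let $R$ be a reference copy of $S$, and run a protocol on the unnormalised state $|I\rangle=\sum_i|ii\rangle_{RS}$. The final state $C$ of $RA$ is the Choi operator of the channel from Bob to Alice.

In each round, project the returned system onto $M_1$ and trace out everything except $R$. The sum of these operators is the *flux operator* $\hat\Phi$. An input state $\rho$ then has flux $\operatorname{Tr}(\rho^{\mathsf T}\hat\Phi)$.

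We call a pair of positive semidefinite operators $G,H$ on $RSA$ a *virtual broadcast* of $C$ if
$$
\operatorname{Tr}_S(G-H)=C,\qquad \operatorname{Tr}_A(G-H)=|I\rangle\langle I| . \tag{5}
$$
The difference $G-H$ describes a linear map that gives Alice her output and leaves Bob's input undisturbed. Such a map is generally unphysical, and $H$ is its negative weight.

**Theorem.**

*(a) If a protocol has Choi operator $C$ and flux operator $\hat\Phi$, then $C$ has a virtual broadcast with $\operatorname{Tr}_{SA}H=\hat\Phi$.*

*(b) For every virtual broadcast of $C$, there is a sequence of protocols whose Choi operators tend to $C$ and whose flux operators tend to a limit no larger than $\operatorname{Tr}_{SA}H$. Each uses one particle with internal states, local quantum memories, and no prior entanglement.*

For an input $\rho$ of full rank, the minimal flux is therefore
$$
\boxed{\ \Phi_{\min}=\min\big\{\operatorname{Tr}[(\rho^{\mathsf T}\otimes\mathbb 1_{SA})H]\ :\ G,H\ge0\text{ satisfy Eq. (5)}\big\}.\ } \tag{6}
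$$
Equation (6) also bounds sequences of protocols with vanishing error. Indeed, a bounded flux bounds $H$, and hence $G$, so a subsequence of the pairs converges.

Both proofs use the standard equivalence of purifications. If two vectors have the same reduced operator on a system, then an isometry between the purifying spaces maps one vector to the other, provided we may enlarge the target space.

### A. Every protocol gives a virtual broadcast

Let $X$ denote everything that Alice holds at a given moment, and let $\omega$ be the state of $RX$. We construct, step by step, positive trace-class operators $G,H$ on $RSX$ such that
$$
\operatorname{Tr}_S(G-H)=\omega,\qquad \operatorname{Tr}_X(G-H)=|I\rangle\langle I|, \tag{7}
$$
and such that $\operatorname{Tr}_{SX}H$ is the flux operator accumulated so far. In these operators, $S$ is a formal copy of the input, and Bob does not act on it.

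Initially $\omega=\mathbb 1_R\otimes\sigma_X$ for some state $\sigma_X$. We take $G=|I\rangle\langle I|\otimes\sigma_X$ and $H=0$.

When Alice applies a channel, we apply the same channel to $G$ and $H$. This includes handing a system to Bob, which is a partial trace. All three properties are preserved. Bob's local operations do not change $\omega$, and require no update.

It remains to treat the arrival of a system $M$ from Bob. Write the new state of $RXM$ in vacuum and non-vacuum blocks:
$$
\Omega=\begin{pmatrix}\Omega_{00}&\Omega_{01}\\ \Omega_{10}&\Omega_{11}\end{pmatrix},
\qquad \Omega_{00}+\operatorname{Tr}_{M_1}\Omega_{11}=\omega .
$$
Equation (7) gives $\operatorname{Tr}_SG\ge\omega\ge\Omega_{00}$. Enlarging a diagonal block preserves positivity, so
$$
\tilde\Omega=\begin{pmatrix}\operatorname{Tr}_SG&\Omega_{01}\\ \Omega_{10}&\Omega_{11}\end{pmatrix}\ge0 .
$$

Let $|a_0\rangle|\mathrm{vac}\rangle+|a_1\rangle$ purify $\tilde\Omega$, where $|a_1\rangle$ is the non-vacuum part. Then $|a_0\rangle$ purifies $\operatorname{Tr}_SG$. So does a purification $|g\rangle_{RSXE}$ of $G$. Hence some isometry from the first purifying space into $SE$ maps $|a_0\rangle$ to $|g\rangle$.

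Apply this isometry to the whole purification of $\tilde\Omega$, and trace out $E$. The result is an operator $G'\ge0$ on $RSXM$ with
$$
G'_{00}=G,\qquad \operatorname{Tr}_SG'=\tilde\Omega .
$$
We set
$$
H'=\big(H+\operatorname{Tr}_{M_1}G'_{11}\big)\otimes|\mathrm{vac}\rangle\langle\mathrm{vac}|\ \ge0. \tag{8}
$$

We now check the three properties. First, the vacuum block of $\operatorname{Tr}_S(G'-H')$ is $\omega-\operatorname{Tr}_{M_1}\Omega_{11}=\Omega_{00}$, and its other blocks are those of $\Omega$. Second, the terms containing $G'_{11}$ cancel when we trace out $XM$, so
$$
\operatorname{Tr}_{XM}(G'-H')=\operatorname{Tr}_X(G-H)=|I\rangle\langle I| .
$$
Third,
$$
\operatorname{Tr}_{SXM}H'=\operatorname{Tr}_{SX}H+\operatorname{Tr}_{XM_1}\Omega_{11},
$$
and the last term is the flux operator of this round.

Thus the construction continues through the whole protocol. Alice's final channel from $X$ to $A$ turns Eq. (7) into Eq. (5), which proves (a). ∎

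### B. Every virtual broadcast gives a protocol

Choose finite-dimensional purifications $|g\rangle_{RSAE}$ of $G$, $|h\rangle_{RSAM_1}$ of $H$, and $|c\rangle_{RAB}$ of $C$. The two conditions in Eq. (5) supply one isometry for each party.

Since $\operatorname{Tr}_AG=|I\rangle\langle I|+\operatorname{Tr}_AH$, the vectors $|I\rangle|\mathrm{in}\rangle\oplus|h\rangle$ and $|g\rangle$ have the same reduced operator on $RS$. Hence Alice has an isometry
$$
W:\ \mathbb C|\mathrm{in}\rangle\oplus AM_1\to AE,\qquad W\big(|I\rangle|\mathrm{in}\rangle\oplus|h\rangle\big)=|g\rangle .
$$
Since $\operatorname{Tr}_SG=C+\operatorname{Tr}_SH$, the vectors $|g\rangle$ and $|c\rangle\oplus|h\rangle$ have the same reduced operator on $RA$. Hence Bob has an isometry
$$
U:\ SE\to B\oplus SM_1,\qquad U|g\rangle=|c\rangle\oplus|h\rangle .
$$
A round trip thus converts $|I\rangle$ into $|c\rangle$ and restores $|h\rangle$. The vector $|h\rangle$ is a catalyst in the sense of Ref. [13].

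Alice starts with one particle in an equal superposition of $T$ storage modes. Round $t$ proceeds as follows.

- Alice applies $W$, with storage mode $t$ as $|\mathrm{in}\rangle$, and with her register $A$ and the returning particle as $AM_1$. She keeps $A$ and sends the particle with internal state $E$.
- If a particle arrives, Bob applies $U$. In the $B$ component, he keeps the particle and stores $B$ in his slot $t$. In the other component, he returns the particle with internal state $M_1$.
- If Alice's register is occupied and no particle returns, she moves its content to her slot $t$.

These steps are performed coherently. Each is a local isometry, because it sends orthogonal sectors to orthogonal sectors. After $T$ rounds, Alice outputs the content of her occupied slot, or a fixed state if there is none.

Write the round trip in blocks, none of which acts on $R$:
$$
UW=\begin{pmatrix}\alpha&\beta\\ \mu&Q\end{pmatrix}:\ S\oplus SAM_1\to AB\oplus SAM_1 .
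$$
Because $UW$ is an isometry,
$$
\beta^\dagger\beta+Q^\dagger Q=\mathbb 1,\qquad \alpha^\dagger\beta+\mu^\dagger Q=0. \tag{9}
$$

Let $T^{-1/2}|z_t\rangle$ be the returning amplitude in round $t$. Then $|z_0\rangle=0$ and $|z_t\rangle=\mu|I\rangle+Q|z_{t-1}\rangle$. Since $|h\rangle=\mu|I\rangle+Q|h\rangle$, the solution is
$$
|z_t\rangle=|h\rangle-Q^t|h\rangle . \tag{10}
$$

The amplitude stored in slot $t$ is $T^{-1/2}\big(|c\rangle-\beta Q^{t-1}|h\rangle\big)$. By Eq. (9), the sum $\sum_t\|\beta Q^{t-1}h\|^2$ telescopes and is at most $\|h\|^2$. The stored state is therefore within $\|h\|/\sqrt T$ of $T^{-1/2}\bigoplus_t|c\rangle$, which gives the output $C$. The remaining amplitude has norm at most $2\|h\|/\sqrt T$. Thus the Choi operators converge to $C$.

The flux operator is
$$
\hat\Phi_T=\frac1T\sum_{t=1}^T\operatorname{Tr}_{SAM_1}|z_t\rangle\langle z_t| .
$$
To find its limit, let $\Pi$ project onto the span of the eigenvectors of $Q$ whose eigenvalues have modulus one. Since $Q$ is a contraction, these are also eigenvectors of $Q^\dagger$. Hence $\Pi$ commutes with $Q$, the operator $Q$ is unitary on the range of $\Pi$, and $Q^t(\mathbb 1-\Pi)\to0$.

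Equation (9) now gives $\beta\Pi=0$, then $\mu^\dagger Q\Pi=0$, and so $\Pi\mu=0$. By the recursion, $\Pi|z_t\rangle=0$ for all $t$. Equation (10) then implies $|z_t\rangle\to(\mathbb 1-\Pi)|h\rangle$. Since $\Pi$ acts only on the traced systems,
$$
\lim_{T\to\infty}\hat\Phi_T=\operatorname{Tr}_{SA}H-\operatorname{Tr}_{SAM_1}\big(\Pi|h\rangle\langle h|\Pi\big)\le\operatorname{Tr}_{SA}H .
$$
This proves (b). ∎

## VI. Minimal violations with and without post-selection

### A. Classical messages

Suppose that message $x$ leads to outcome $y$ with probability $p(y|x)$. Let $J$ be the $K\times K$ matrix of ones. The theorem reduces to the existence of $K\times K$ matrices $G_y,H_y\ge0$ with
$$
\sum_y(G_y-H_y)=J,\qquad (G_y-H_y)_{xx}=p(y|x),\qquad \sum_y(H_y)_{xx}=\Phi_x . \tag{11}
$$

To obtain these matrices from (a), apply to $RS$ the channel with Kraus operators $L_j=\sum_x|x\rangle\langle x,x+j|$, with addition modulo $K$. This channel maps $|I\rangle\langle I|$ to $J$ and preserves the diagonal of the $R$ marginal. Then take the $y$th diagonal block in $A$. Conversely, the embedding $|x\rangle\mapsto|xx\rangle$ turns $\sum_yG_y\otimes|y\rangle\langle y|$ and $\sum_yH_y\otimes|y\rangle\langle y|$ into a virtual broadcast, to which (b) applies.

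We now show that, for equiprobable messages,
$$
\Phi_{\min}=s\,f_K(P),\qquad
f_K(P)=\begin{cases}\dfrac{\sqrt{1+(2P-1)^2}-1}{2},&K=2,\\[3mm] \dfrac{(\sqrt{KP}-1)^2}{K-1},&K\ge3 .\end{cases} \tag{12}
$$

For the lower bounds, take a Hermitian matrix $\Gamma$ and real diagonal matrices $\Lambda_y$ with $0\le\Lambda_y-\Gamma\le\mathbb 1$. Equation (11) gives
$$
K\Phi\ \ge\ \sum_y\operatorname{Tr}\big[(\Lambda_y-\Gamma)(H_y-G_y)\big]
=\operatorname{Tr}(\Gamma J)-\sum_{x,y}(\Lambda_y)_{xx}\,p(y|x). \tag{13}
$$

For attainability it suffices to treat $s=1$. Alice can run such a protocol with probability $s$, and otherwise output $\perp$.

**Two messages.** For $0\le\varphi\le\pi/4$, choose
$$
\Gamma=\tfrac12\sin2\varphi\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Lambda_\perp=\tfrac12\sin2\varphi\,\mathbb 1,
$$
$$
\Lambda_0=\operatorname{diag}(\sin^2\varphi,\cos^2\varphi),\qquad \Lambda_1=\operatorname{diag}(\cos^2\varphi,\sin^2\varphi).
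$$
The matrices $\Lambda_0-\Gamma$ and $\Lambda_1-\Gamma$ are projectors, and $\Lambda_\perp-\Gamma$ has eigenvalues $0$ and $\sin2\varphi$. Equation (13) becomes
$$
\Phi\ge\frac s2\big[\sin2\varphi+(2P-1)\cos2\varphi-1\big].
$$
Maximising over $\varphi$ gives $\Phi\ge sf_2(P)$.

For equality, let $G_y$ and $H_y$ be the positive and negative parts of
$$
N_0=\begin{pmatrix}P&1/2\\1/2&1-P\end{pmatrix},\qquad N_1=\begin{pmatrix}1-P&1/2\\1/2&P\end{pmatrix}.
$$
These matrices sum to $J$, and each has lowest eigenvalue $-f_2(P)$. In particular, the protocol of Sec. IV is optimal.

**Three or more messages.** Let $m=\sqrt{K/P}$, $\delta=(m-1)/(K-1)$ and $\gamma=K\delta/m$. Both $\delta$ and $\gamma$ lie in $(0,1]$. With $|u\rangle$ the uniform unit vector, choose
$$
\Gamma=\gamma|u\rangle\langle u|,\qquad \Lambda_\perp=\gamma\mathbb 1,\qquad \Lambda_y=\mathbb 1-(1-\delta)|y\rangle\langle y| .
$$
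We have $\gamma\langle u|\Lambda_y^{-1}|u\rangle=1$, which implies $\Lambda_y\ge\Gamma$. The other constraints are immediate. Equation (13) gives
$$
\Phi\ge s\big[\gamma-1+(1-\delta)P\big]=s\,\frac{(K-m)(P-1/m)}{K-1}=sf_K(P).
$$

For equality, let $G_y=|g_y\rangle\langle g_y|$. The vector $|g_y\rangle$ has entry $\sqrt P$ in position $y$ and entry $\eta=(\sqrt K-\sqrt P)/(K-1)$ elsewhere. Let $H_y$ be $f_K(P)/(K-2)$ times the projector onto the vectors whose $y$th entry is zero and whose entries sum to zero.

The diagonal of $H_y$ is zero in position $y$ and $f_K(P)/(K-1)$ elsewhere, so $\Phi_x=f_K(P)$. The identity $(K-1)\eta^2=1-P+f_K(P)$ gives $p(x|x)=P$, and $p(y|x)=(1-P)/(K-1)$ for $y\ne x$.

Finally, $\sum_y(G_y-H_y)$ is invariant under permutations of the messages, has unit diagonal, and has expectation value $K$ in $|u\rangle$. It therefore equals $J$. This completes the proof of Eq. (12).

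### B. Protocols in which Bob blocks the channel

In the protocols of Refs. [1, 2, 6], Bob sends one bit value by absorbing everything that reaches him. Label that value $1$, so that $\Phi_1=0$. Let $Z$ be a set of Alice's outcomes, with probability $p$ for the $0$-bit and $q<p$ for the $1$-bit. Then
$$
\Phi_0\ge\frac{(\sqrt p-\sqrt q)^2}{1-q}. \tag{14}
$$

To see this, note that $(H_y)_{11}=0$ forces $(H_y)_{01}=0$. Hence $\sum_y(G_y)_{01}=1$. Sum the $G_y$ over $Z$ and over its complement. Positivity of the two sums gives
$$
1\le\sqrt{(p+\ell)q}+\sqrt{(1-p+\ell')(1-q)},
$$
where $\ell,\ell'\ge0$ and $\ell+\ell'=\Phi_0$.

For $q=0$, Eq. (14) follows at once. Otherwise, apply $2\sqrt{ab}\le\tau a+b/\tau$ to the two terms. Use $\tau=\sqrt{q/p}\le1$ in the first and $\tau=(1-q)/(1-\sqrt{pq})\ge1$ in the second. This yields
$$
(1-\sqrt{pq})^2\le(1-q)(1-p+\Phi_0),
$$
which is Eq. (14). The bound is tight: take two outcomes, $\ell=0$, and both matrices $G_y$ of rank one.

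As the errors vanish, Eq. (14) becomes $\Phi_0\ge1$. Thus, whenever Bob blocks the channel for one bit value, reliable communication forces a full violation for the other. This extends the conclusion of Ref. [7] from the AV interferometer to every such device. If Alice instead post-selects on an outcome that only the $0$-bit can trigger, then $q=0$ and $\Phi_0/p\ge1$. Each such detection costs at least one crossing on average.

### C. Quantum states

Suppose Bob transmits a maximally mixed $d$-dimensional system. Alice accepts with probability $s$, and the conditional entanglement fidelity is $P\ge1/d^2$. Then
$$
\Phi_{\min}=s\,\frac{(d\sqrt P-1)^2}{d^2-1}. \tag{15}
$$

Dense coding [16] turns such a protocol into one for $d^2$ messages, with the same $s$, $P$ and $\Phi$. Teleportation [17] gives the reverse conversion, since its Bell outcomes are equiprobable and its entanglement fidelity is the probability that Alice learns the outcome correctly. Alice can distribute the required entanglement at no cost in flux. Equation (15) therefore follows from Eq. (12).

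For $s=P=1$ the minimum is $(d-1)/(d+1)$, or $1/3$ for a qubit. As Eq. (6) requires, this agrees with the negative weight of the optimal virtual broadcast of the identity channel, found by Yao *et al.* [15].

## VII. Discussion

Equation (12) separates the roles of post-selection and interference. Post-selection multiplies the minimal flux by $s$, so at fixed reliability it saves nothing per accepted message. Interference does give a saving: $f_K(P)$ is strictly below the classical value $P-1/K$ for every $P>1/K$. Yet $f_K(P)$ is positive throughout that range.

The bound also applies to type-II CFC. We may draw the boundary between the laboratories anywhere between Bob's message-dependent components and Alice's detectors. The flux towards Alice across that boundary must obey Eq. (12). A protocol may still arrange that particles which visit Bob are not finally detected by Alice, as in Refs. [2, 4]. It cannot make the returning amplitude negligible.

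Our results concern the flux over all runs. They do not constrain the weak trace conditioned on acceptance, which is the criterion favoured in Refs. [6, 8, 18]. They are also bounds per message. Since $f_K(1)<1$, the flux per bit of a long block tends to zero, as it does classically [11].

Finally, the optimal protocols assume ideal components and a growing number of rounds. The lower bounds need neither assumption. The exact minimum for a fixed number of rounds, or with a cost assigned to Alice's particles as well, remains open.
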